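# Poset associahedra, affine cyclohedra, and γ-vectors

Claude

*Autonomous unpublished manuscript*

## Introduction.

**I.1.** We study two families of simple polytopes constructed by P. Galashin [8]. The *poset associahedron* of a connected poset $P$ with $n\ge 2$ elements has dimension $n-2$. It compactifies the space of strictly order-preserving maps $P\to\mathbf R$ modulo translations and dilations. Stasheff's associahedron and the permutohedron are special cases.

The *affine poset cyclohedron* of an affine poset of order $n$ has dimension $n-1$ and plays the same role for points on a circle. This family contains the cyclohedron and the permutohedron of type $B$.

**I.2.** Let $K$ be the simplicial sphere dual to a simple $d$-dimensional polytope. Its $h$-polynomial is symmetric, so there are unique integers $\gamma_i$ such that
$$\sum_{\sigma\in K}t^{|\sigma|}(1-t)^{d-|\sigma|}=\sum_{0\le i\le d/2}\gamma_i\,t^i(1+t)^{d-2i}.\tag{1}$$
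Our main result is the following.

**Theorem A.** *Every poset associahedron and every affine poset cyclohedron satisfies $\gamma_i\ge0$ for all $i$.*

**I.3.** Galashin posed the problem of describing the $h$-vectors of poset associahedra. Nonnegativity of the $\gamma$-vector was known in special cases. If the Hasse diagram of $P$ is a tree, the polytope is the graph associahedron of a chordal graph, and the result is due to A. Postnikov, V. Reiner and L. Williams [13]. V. Volodin [15] treated all flag nestohedra, the cyclohedron among them. S. Nguyen and A. Sack [12] used stack-sorting to treat the ordinal sum of a chain and an antichain.

Recently S. Choi [3] proved the conjecture of Ś. Gal [7] that every *flag* sphere has a nonnegative $\gamma$-vector. This does not decide the question for Galashin's spheres, whose minimal non-faces can be arbitrarily large (Example 1.1). Without flagness the inequalities fail already for a triangle.

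**I.4.** Choi's proof follows the approach of R. Charney, M. Davis and B. Okun [2, 5]. A flag sphere determines an aspherical cubical manifold, and Choi shows that its homology with coefficients in a certain division ring is concentrated in the middle degree. The manifolds determined by Galashin's spheres are in general not aspherical. We prove that they nevertheless have the same vanishing property for suitable coefficients (Theorem 4.1), and so do the manifolds of all links.

**I.5.** The vertices of Galashin's sphere are subsets of $P$. We keep those of even cardinality, and embed the resulting complex in the flag complex of *all* laminar families of even subsets. The main new step is that this embedding is injective on homology above the middle degree. This follows from Proposition 3.5, which we prove by decomposing laminar families into strongly connected components. A variant of Choi's argument shows that the same map on homology is zero. The odd subsets are then restored by induction.

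**I.6.** The division-ring vanishing theorem that we use, Theorem 2.1(c), is Choi's, and the Appendix adapts his diagonal argument. He also deduced $\gamma$-nonnegativity from vanishing for all links in the flag case. Section 5 proves the version of that implication needed here. Discarding subsets of one parity is a familiar device in the homology of real moduli spaces and real toric varieties [4, 6].

**I.7.** *What remains open.* The proof exhibits a positive multiple of $\gamma_i$ as the dimension of a homology group. It does not give a set of combinatorial objects counted by $\gamma_i$.

## Plan of the paper:

*Section 1: Galashin's spheres as complexes of laminar families.* We give the definitions and describe the links.

*Section 2: Families of cliques as chain complexes.* We introduce the coefficients and collect the rules for computing with them.

*Section 3: Even pipings as a subcomplex of a flag complex.* We bound the homology of the flag complex and of the pair.

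*Section 4: Vanishing outside the middle degree.* We prove the vanishing theorem for the spheres and their links.

*Section 5: The γ-numbers as dimensions.* We deduce Theorem A.

*Appendix: The diagonal argument for an inclusion.* We prove Proposition 2.3.

## 1. Galashin's spheres as complexes of laminar families.

Subsets of a poset carry the induced order. For disjoint subsets $A,B$ write $A\to B$ if $a\prec b$ for some $a\in A$ and $b\in B$. A family of subsets is *acyclic* if this relation has no directed cycle on it. It is *laminar* if any two members are nested or disjoint. A subset is *convex* if it contains every element lying between two of its elements. The blocks of an acyclic partition are convex.

Let $P$ be a finite poset. A *pipe* is a convex connected subset with at least two elements. A *piping* is an acyclic laminar family of pipes. If $P$ is connected and has $n\ge2$ elements, let $K(P)$ be the simplicial complex of the pipings that do not have $P$ as a member, and put $d=n-2$.

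An *affine poset of order $n$* is a partial order on $\mathbf Z$ with three properties:

- it is invariant under translation by $n$;
- $i\prec i+n$ for all $i$;
- for all $i,j$ there is $k\ge0$ with $i\preceq j+kn$.

Translates always mean translates by multiples of $n$. In the affine case the elements of a pipe must be distinct modulo $n$, and all families of subsets are taken to be translation invariant. The pipings form a simplicial complex $K(P)$ whose vertices are the translation classes of pipes. We put $d=n-1$.

In both cases $K(P)$ is the boundary complex of a simplicial $d$-dimensional polytope [8, §§1.1, 1.3]. The dual polytopes are those of Theorem A.

**Example 1.1.** Let $P$ be the crown with relations $a_i\prec b_i$ and $a_i\prec b_{i+1}$, where $i\in\mathbf Z/k$ and $k\ge3$. The $k$ pipes $\{a_i,b_i\}$ form a directed cycle, and every proper subfamily is a piping. So $K(P)$ has a minimal non-face with $k$ vertices. For $k=3$ it is a $3$-sphere with $24$ vertices and $120$ edges, and $\gamma=(1,16,16)$.

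For a laminar family $T$, let $\pi(T)$ be the partition of $P$ into the maximal members of $T$ and the uncovered singletons. Let $T|_B$ consist of the members of $T$ contained in $B$.

**Lemma 1.2.** *A laminar family $T$ of pipes is a piping if and only if $\pi(T)$ is acyclic and $T|_B$ is acyclic for every $B\in\pi(T)$.*

**Proof.** If $\pi(T)$ is acyclic, every directed cycle in $T$ stays inside one block. This gives sufficiency.

Conversely, let $T$ be a piping and take a shortest directed cycle in $\pi(T)$. It must pass through a singleton, say $A\to\{x\}\to A'$. Convexity excludes $A=A'$. Transitivity then gives $A\to A'$ and a shorter cycle, a contradiction. ∎

We also need Galashin's description of faces as products [8]. For a vertex $\tau$ of $K(P)$, let $P/\tau$ be obtained by collapsing $\tau$ to a point and taking the order generated by that of $P$. In the affine case each translate of $\tau$ is collapsed, and the quotient is again affine. If pipes of $P/\tau$ are identified with their preimages, then
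$$\operatorname{lk}\tau=K(\tau)*K(P/\tau).\tag{2}$$

Finally we attach a graph to $P$. In a finite poset, call every subset *short*. In an affine poset, call a subset *short* if it contains no elements $i,j$ with $i+n\preceq j$. Pipes are short, by convexity, and subsets of short sets are short. In the affine case the elements of a short set are distinct modulo $n$, and the third axiom shows that there are finitely many short sets up to translation.

**Definition 1.3.** The graph $\Gamma(P)$ has as vertices the short sets with at least two elements, taken up to translation in the affine case. Two vertices are adjacent if the corresponding sets, together with their translates, form a laminar family.

Every face of $K(P)$ is a clique of $\Gamma(P)$. In (2), vertices from different factors are adjacent in $\Gamma(P)$. Within a factor, adjacency in $\Gamma(P)$ agrees with adjacency in $\Gamma(\tau)$ or $\Gamma(P/\tau)$, respectively.

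## 2. Families of cliques as chain complexes.

Let $\Gamma$ be a finite graph with vertex set $V$, and let $L$ be its complex of cliques, the empty clique included. A face of the cube $[-1,1]^V$ has *type* $\sigma$ if its free coordinates are those in $\sigma$. For a subcomplex $K\subset L$, let $X_K$ be the union of the faces whose type lies in $K$.

The space $X_L$ is aspherical. Its fundamental group $G$ is the commutator subgroup of the right-angled Coxeter group of $\Gamma$, and $G$ embeds in a right-angled Artin group [3, §2]. We quote the following facts.

**Theorem 2.1.** *Let $G$ be a subgroup of a right-angled Artin group.*

*(a) The ring $\mathbf F_2G$ embeds in a Hughes-free division ring $D_G$, unique up to isomorphism over $\mathbf F_2G$. For $H\le G$, the division closure of $\mathbf F_2H$ in $D_G$ is $D_H$.*

*(b) The map $g\mapsto g^{-1}$ extends to an anti-automorphism of $D_G$.*

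*(c) For the diagonal action, $H_j(G;D_G\otimes_{\mathbf F_2}D_G)=0$ for all $j>0$.*

For (a) see [9, 10] and [3, §3]. We use Hughes-freeness only through the properties listed. Part (b) is [3, Lemma 4.1]. Part (c) is [3, Theorem 3.5], rewritten by means of [3, Lemmas 3.1 and 4.1].

Put $D=D_G$. A *relative complex* is a set $\mathcal A\subset L$ such that $\rho\subset\sigma\subset\tau$ and $\rho,\tau\in\mathcal A$ imply $\sigma\in\mathcal A$. Equivalently, $\mathcal A=K\setminus K'$ for subcomplexes $K'\subset K$. The cellular chain complex of $(X_K,X_{K'})$ with local coefficients in $D$ depends only on $\mathcal A$. It has the form
$$C(\mathcal A)=\bigoplus_{\sigma\in\mathcal A}C_\sigma,\qquad \deg C_\sigma=|\sigma|,\qquad \dim_DC_\sigma=2^{|V|-|\sigma|}.$$
Its differential is a sum of commuting maps $\partial_v:C_\sigma\to C_{\sigma\setminus v}$. Denote its homology by $H_*(\mathcal A)$, and put
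$$b_m(\mathcal A)=2^{-|V|}\dim_DH_m(\mathcal A),\qquad \delta(\mathcal A)=\max\{m: b_m(\mathcal A)\ne0\},$$
with $\max\emptyset=-\infty$. The rules below are standard for flag complexes; compare [1, 5].

**Lemma 2.2.**

*(i) The numbers $b_m(\mathcal A)$ do not change if $\Gamma$ is replaced by an induced subgraph containing all vertices that occur in $\mathcal A$.*

*(ii) Let $\mathcal A_1,\mathcal A_2$ have disjoint vertex sets, completely joined in $\Gamma$, and put $\mathcal A_1*\mathcal A_2=\{\sigma_1\cup\sigma_2:\sigma_i\in\mathcal A_i\}$. Then*
$$b_m(\mathcal A_1*\mathcal A_2)=\sum_{p+q=m}b_p(\mathcal A_1)\,b_q(\mathcal A_2).$$

*(iii) The fibres of an order-preserving map from $\mathcal A$ to a poset are relative complexes, and $\delta(\mathcal A)$ is at most the maximum of $\delta$ over the fibres.*

*(iv) If $K\subset L$ is the boundary of a simplicial $d$-polytope, then $b_m(K)=b_{d-m}(K)$.*

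**Proof.** (i) Let $U\subset V$ span the subgraph, with group $G_U$. The cubes of $X_L$ whose type is contained in $U$ form $2^{|V\setminus U|}$ copies of the classifying space of $G_U$. Each copy is a retract of $X_L$ by coordinate projection, so its fundamental group injects into $G$. By Theorem 2.1(a), the chain complex on each copy is obtained from the one over $D_{G_U}$ by an extension of division rings. This preserves the dimensions of homology groups.

(ii) By (i) we may assume that $\Gamma$ is the join of two graphs, so that $X_L$ is a product and $G=G_1\times G_2$. The subrings $D_{G_1}$ and $D_{G_2}$ of $D$ commute. The complex $C(\mathcal A_1*\mathcal A_2)$ is obtained from $C(\mathcal A_1)\otimes_{\mathbf F_2}C(\mathcal A_2)$ by extension of scalars along $D_{G_1}\otimes D_{G_2}\to D$. Each $C(\mathcal A_i)$ is the direct sum of its homology and a contractible complex, and the formula follows.

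(iii) A linear extension of the poset gives a filtration of $C(\mathcal A)$ whose quotients are the chain complexes of the fibres.

(iv) All vertex links of $X_K$ equal $K$, so $X_K$ is a closed PL $d$-manifold. Poincaré duality modulo $2$ gives $H^m(X_K;D)\cong H_{d-m}(X_K;D)$. Using Theorem 2.1(b) to pass between left and right modules, the cochain complex is the $D$-dual of the chain complex. Hence homology and cohomology have equal dimensions. ∎

For a single vertex $v$, the only nonzero Betti number of $\{\emptyset,\{v\}\}$ is $b_0=1/2$, and the only one of $\{\{v\}\}$ is $b_1=1/2$. Thus forming a cone preserves $\delta$, while adding a new vertex to every face raises $\delta$ by one.

The next statement is proved in the Appendix.

**Proposition 2.3.** *Let $K'\subset L$ be a subcomplex which is also a subcomplex of the boundary of a simplicial $d$-polytope. Let $k>d/2$ and suppose that $\delta(L)\le k$. Then the map $H_k(K')\to H_k(L)$ is zero.*

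## 3. Even pipings as a subcomplex of a flag complex.

Let $Q$ be a nonempty finite poset, possibly disconnected. Let $\mathcal L(Q)$ be the flag complex of all laminar families of nonempty subsets of $Q$ of even cardinality. Let $\mathcal K(Q)\subset\mathcal L(Q)$ consist of the pipings. In both complexes $Q$ itself may be a member. All Betti numbers refer to $\Gamma(Q)$.

For a relative complex $\mathcal A\subset\mathcal L(Q)$ put
$$\varepsilon(\mathcal A)=|Q|-2\delta(\mathcal A).$$
The ground set $Q$ will always be clear. The number $\varepsilon(\mathcal A)$ is either $+\infty$ or an integer of the same parity as $|Q|$. By Lemma 2.2, it is additive for joins over disjoint ground sets, and a lower bound for $\varepsilon$ can be checked on the fibres of an order-preserving map.

If $\mathcal A'$ is downward closed in $\mathcal A$, the long exact homology sequence gives
$$\varepsilon(\mathcal A')\ge\min\{\varepsilon(\mathcal A),\ \varepsilon(\mathcal A\setminus\mathcal A')+2\},\tag{3}$$
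$$\varepsilon(\mathcal A\setminus\mathcal A')\ge\min\{\varepsilon(\mathcal A),\ \varepsilon(\mathcal A')-2\}.\tag{4}$$

We repeatedly filter by the outermost members of a family. For ordinary cellular chains of the cyclohedron, a filtration of this kind occurs in [11, §6]. Put
$$\mathcal T(Q)=\{T\in\mathcal L(Q):\pi(T)=\{Q\}\}.$$

**Lemma 3.1.** *We have $\varepsilon(\mathcal L(Q))\ge1$ and $\varepsilon(\mathcal T(Q))\ge0$.*

**Proof.** If $|Q|=1$, both complexes equal $\{\emptyset\}$ and $\varepsilon=1$. For $|Q|>1$ we use induction. Fix $x\in Q$ and send $T\in\mathcal L^\circ:=\mathcal L(Q)\setminus\mathcal T(Q)$ to the block of $\pi(T)$ containing $x$. This map preserves inclusion. Its fibre over $B\ne Q$ is $\mathcal T(B)*\mathcal L(Q\setminus B)$, so $\varepsilon(\mathcal L^\circ)\ge1$.

If $|Q|$ is odd, then $\mathcal T(Q)$ is empty and we are done. If $|Q|$ is even, parity gives $\varepsilon(\mathcal L^\circ)\ge2$. In this case $\mathcal L(Q)$ is the cone over $\mathcal L^\circ$, and $\mathcal T(Q)$ is obtained by adding the vertex $Q$ to every face of $\mathcal L^\circ$. Both bounds follow. ∎

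For $T\in\mathcal L(Q)$, regard $\pi(T)$ as a directed graph under $\to$. Merge the blocks in each strongly connected component, and call the resulting partition $c(T)$. It is acyclic. If $T'\subset T$, then $c(T')$ refines $c(T)$. Define
$$\mathcal S(Q)=\{T:c(T)=\{Q\}\},\qquad \mathcal E(Q)=\mathcal S(Q)\cap\mathcal K(Q),\qquad \mathcal U(Q)=\mathcal S(Q)\setminus\mathcal K(Q).$$
These are relative complexes. A piping has $c(T)=\pi(T)$ by Lemma 1.2. So for $|Q|>1$, the set $\mathcal E(Q)$ consists of the $T\in\mathcal K(Q)$ with $Q\in T$.

The families whose partition $c(T)$ equals a given acyclic partition $\{B_1,\dots,B_r\}$ form the join $\mathcal S(B_1)*\dots*\mathcal S(B_r)$.

**Definition 3.2.** A block $B$ of $c(T)$ is *bad* if $T|_B\in\mathcal U(B)$. A *cell* of $\mathcal L(Q)$ is the set of families with a prescribed partition $c(T)$ and a prescribed set of bad blocks.

Thus a cell is a join with one factor $\mathcal E(B)$ or $\mathcal U(B)$ for each block.

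**Lemma 3.3.** *A family $T\in\mathcal L(Q)$ is a piping if and only if it has no bad block. If $T'\subset T$, every bad block of $T'$ is contained in a bad block of $T$.*

**Proof.** A piping whose members lie in a subset $B$ is a piping of $B$. So a piping has no bad block. Conversely, suppose there is no bad block. Then $\pi(T)=c(T)$ is acyclic. Its blocks are convex, so all members of $T$ are pipes of $Q$, and Lemma 1.2 applies.

Now let a block $B'$ of $c(T')$ lie in the block $B$ of $c(T)$. If $T|_B$ is a piping of $B$, then its subfamily $T'|_{B'}$ is a piping of $B'$. This proves the second claim. ∎

Order the cells by refinement of the partition and, for equal partitions, by inclusion of the sets of bad blocks. The map sending a family to its cell is order-preserving. Hence, for a relative complex that is a union of cells, lower bounds for $\varepsilon$ can be checked cell by cell.

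**Lemma 3.4.** *For every nonempty finite poset $Q$, we have $\varepsilon(\mathcal E(Q))\ge0$ and $\varepsilon(\mathcal U(Q))\ge0$.*

**Proof.** The case $|Q|=1$ is clear. If $|Q|>1$ is odd, then $\mathcal E(Q)$ is empty and $\mathcal U(Q)=\mathcal S(Q)$. The latter is a union of fibres of $\pi$. Each fibre is a join of complexes $\mathcal T(B)$, so Lemma 3.1 suffices.

Let $|Q|$ be even, and assume the lemma for smaller posets. We first note the following.

$(*)$ *If $Q'$ is a nonempty proper subset of $Q$ and $\mathcal R\subset\mathcal L(Q')$ is a subcomplex which is a union of cells, then $\varepsilon(\mathcal R)\ge1$.*

Indeed, $\mathcal L(Q')\setminus\mathcal R$ is also a union of cells, so it has $\varepsilon\ge0$ by induction. Now use (3) and Lemma 3.1.

From here on we omit $Q$ from the notation. Put $\mathcal N=\mathcal L\setminus\mathcal S$. This is the subcomplex of families for which $c(T)$ has at least two blocks. We claim that
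$$\varepsilon(\mathcal N\setminus\mathcal K)\ge2,\qquad \varepsilon(\mathcal N\cap\mathcal K)\ge2.\tag{5}$$

Choose a total order on the subsets of $Q$ extending inclusion. Send $T\in\mathcal N\setminus\mathcal K$ to its last bad block. By Lemma 3.3 this map is defined and order-preserving. Its fibre over $B$ is $\mathcal U(B)*\mathcal R_B$, where $\mathcal R_B$ consists of the $R\in\mathcal L(Q\setminus B)$ such that

1. the partition $c(R)\cup\{B\}$ of $Q$ is acyclic, and
2. every bad block of $R$ precedes $B$.

Here $c(R)$ is formed in the poset $Q\setminus B$.

Both conditions depend only on the cell of $R$. Both also pass to subfamilies $R'\subset R$. For the second this is Lemma 3.3. For the first, a directed cycle in $c(R')\cup\{B\}$ would have to stay within one block of the coarser acyclic partition $c(R)\cup\{B\}$, contradicting the acyclicity of $c(R')$.

Therefore $(*)$ gives $\varepsilon(\mathcal R_B)\ge1$. Since $B\ne Q$, induction gives $\varepsilon(\mathcal U(B))\ge0$. Every fibre thus has $\varepsilon\ge1$, and parity yields the first inequality in (5).

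For the second, send $T\in\mathcal N\cap\mathcal K$ to the last block of $c(T)$. The fibre over $B$ is $\mathcal E(B)*\mathcal R'_B$. Here $\mathcal R'_B$ consists of the $R\in\mathcal K(Q\setminus B)$ that satisfy condition 1 and for which every block of $c(R)$ precedes $B$. This is again a subcomplex and a union of cells, and the same argument applies. This proves (5).

If $Q$ is connected, then $\mathcal K$ is the cone over $\mathcal N\cap\mathcal K$, and $\mathcal E$ is obtained by adding the vertex $Q$ to every face of $\mathcal N\cap\mathcal K$. If $Q$ is disconnected, then $\mathcal K=\mathcal N\cap\mathcal K$ and $\mathcal E$ is empty. In either case
$$\varepsilon(\mathcal K)\ge2,\qquad \varepsilon(\mathcal E)\ge0.$$
By (4) and Lemma 3.1, $\varepsilon(\mathcal L\setminus\mathcal K)\ge0$. Finally, $\mathcal N\setminus\mathcal K$ is downward closed in $\mathcal L\setminus\mathcal K$, with complement $\mathcal U$. Applying (4) once more and using (5), we get $\varepsilon(\mathcal U)\ge0$. ∎

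For an affine poset $P$, let $\mathcal L(P)$ be the clique complex of the subgraph of $\Gamma(P)$ induced on the sets of even cardinality. Let $\mathcal K(P)$ be its subcomplex of pipings.

**Proposition 3.5.** *Let $P$ be an affine poset, or a connected finite poset with at least two elements, and let $d$ be as in Section 1. Then*
$$\delta(\mathcal L(P))\le\frac{d+1}2,\qquad \delta(\mathcal L(P)\setminus\mathcal K(P))\le\frac{d+2}2.$$

**Proof.** Suppose that $P$ is finite, so $d=n-2$. The first bound is Lemma 3.1. The second follows from Lemma 3.4, because $\mathcal L(P)\setminus\mathcal K(P)$ is a union of cells.

Suppose that $P$ is affine, so $d=n-1$. We bound both numbers by $n/2$. A fibre of $\pi$ is a join of complexes $\mathcal T(B)$, one for each translation class of blocks, and the sizes of these blocks add up to $n$. By Lemma 3.1, every relative complex that is a union of fibres of $\pi$ has $\delta\le n/2$. This proves the first bound.

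Define $c(T)$ as before. It is a translation invariant acyclic partition. Suppose that one of its blocks $B$ is not short. By convexity, $B$ contains $i$ and $i+n$ for some $i$, hence $B=B+n$. Convexity and the third axiom then force $B=\mathbf Z$.

The families with $c(T)=\{\mathbf Z\}$ are not pipings. They form an upward closed union of fibres of $\pi$, which therefore has $\delta\le n/2$. All other families have short blocks and fall into cells as in Definition 3.2, with one factor $\mathcal E(B)$ or $\mathcal U(B)$ for each translation class. Lemma 3.3 holds for them with the same proof. So the remaining non-pipings form a union of cells, and each cell has $\delta\le n/2$ by Lemma 3.4. ∎

## 4. Vanishing outside the middle degree.

In this section $P$ is as in Proposition 3.5, and Betti numbers refer to $\Gamma(P)$.

**Theorem 4.1.** *For every face $\sigma$ of $K(P)$, including the empty face,*
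$$b_m(\operatorname{lk}\sigma)=0\quad\text{unless}\quad 2m=d-|\sigma|.$$

Let $K^{\rm ev}(P)$ be the subcomplex of $K(P)$ induced on the pipes of even cardinality. We start with this subcomplex.

**Lemma 4.2.** *We have $\delta(K^{\rm ev}(P))\le d/2$.*

**Proof.** If $P$ is finite of even cardinality, then $\mathcal K(P)$ is the cone over $K^{\rm ev}(P)$. Otherwise the two complexes are equal. So it suffices to treat $\mathcal K(P)$. By Lemma 2.2(i), we may use the graph whose clique complex is $\mathcal L(P)$.

Let $m>d/2$. By Proposition 3.5, $H_{m+1}(\mathcal L(P)\setminus\mathcal K(P))=0$. Hence the map
$$H_m(\mathcal K(P))\longrightarrow H_m(\mathcal L(P))$$
is injective. If $m>(d+1)/2$, its target is zero.

It remains to consider $m=(d+1)/2$. Then $d$ is odd, so $\mathcal K(P)=K^{\rm ev}(P)$ is a subcomplex of $K(P)$. Moreover $\delta(\mathcal L(P))\le m$. By Proposition 2.3 the map is zero. Since it is injective, its source vanishes. ∎

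**Proof of Theorem 4.1.** We first prove the following two assertions:

(a) $b_m(K(P))=b_m(K^{\rm ev}(P))$ for all $m$;

(b) these numbers vanish unless $2m=d$.

For finite posets we use induction on $n$. The same argument then covers affine posets, since it requires (a) and (b) only for the pipes of $P$.

Order the vertices of odd cardinality by increasing size, breaking ties arbitrarily. Send each face of $K(P)\setminus K^{\rm ev}(P)$ to its first odd vertex. This map preserves order if the target is given the opposite order.

Consider the fibre over $\tau$. A face in it has no odd member properly contained in $\tau$. Its members not contained in $\tau$ form an arbitrary face of $K(P/\tau)$ whose odd vertices come after $\tau$; here parity refers to cardinality in $P$. By (2), the fibre is a join with $K^{\rm ev}(\tau)$ as a factor. Since $|\tau|-2$ is odd, (a) and (b) for $\tau$ show that this factor has zero homology. Hence every fibre has zero homology, which proves (a).

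Lemma 4.2 now gives $b_m(K(P))=0$ for $m>d/2$, and Lemma 2.2(iv) gives (b).

For an arbitrary face $\sigma$, repeated use of (2) writes $\operatorname{lk}\sigma$ as a join of complexes $K(P_1),\dots,K(P_r)$. The dimensions of the corresponding polytopes add up to $d-|\sigma|$. By the remark after Definition 1.3, the graph that $\Gamma(P)$ induces on the vertices of this link is the join of the graphs induced by the $\Gamma(P_j)$. The theorem follows from (b) and Lemma 2.2(i), (ii). ∎

## 5. The γ-numbers as dimensions.

We return to an arbitrary graph $\Gamma$ with clique complex $L$. For $K=L$ the implication below is the step taken in [3, §5]. Our proof requires neither $K$ nor its links to be induced subcomplexes of $L$.

**Proposition 5.1.** *Let $K\subset L$ be the boundary of a simplicial $d$-polytope. Suppose that, for every $\sigma\in K$, we have $b_m(\operatorname{lk}\sigma)=0$ unless $2m=d-|\sigma|$. Then $\gamma_i\ge0$ for all $i$.*

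**Proof.** Since $\gamma_0=1$, fix $1\le i\le d/2$. We construct a complex whose homology is concentrated in degree $i$, and then compute its Euler characteristic.

*Construction.* Choose a finite field $F$ of characteristic $2$ containing distinct elements $\lambda_v$, $v\in V$. For $0\le a<i$ and $\sigma\in K$, consider the complex
$$T_a(\sigma)=\bigl[F^\sigma\longrightarrow F^{d-2a}\bigr],\qquad v\longmapsto(1,\lambda_v,\dots,\lambda_v^{d-2a-1}),$$
placed in degrees $1$ and $0$. Its differential is injective if $|\sigma|\le d-2a$, and bijective in the case of equality. Put
$$T(\sigma)=T_0(\sigma)\otimes_F\dots\otimes_FT_{i-1}(\sigma).$$
Suppose that $d-|\sigma|=2j$. If $j<i$, the factor $T_j(\sigma)$ is exact, hence so is $T(\sigma)$. If $j\ge i$, then $T(\sigma)$ has homology only in degree $0$.

There are evident inclusions $\iota_v:T(\sigma)\to T(\sigma\cup v)$. Define
$$\mathbf B=\bigoplus_{\sigma\subset\tau\in K}T(\sigma)\otimes_{\mathbf F_2}C_\tau,$$
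graded by the degree in $T(\sigma)$ plus $|\tau\setminus\sigma|$. On the summand indexed by $(\sigma,\tau)$ the differential is
$$\partial_T+\sum_{v\in\tau\setminus\sigma}\partial_v+\sum_{v\in\tau\setminus\sigma}\iota_v.$$
The three terms commute, have square zero and have degree $-1$. So $\mathbf B$ is a finite complex of $D$-vector spaces.

*Vanishing below degree $i$.* Filter by $|\sigma|$. The graded pieces are tensor products of $T(\sigma)$ with $C(\{\sigma\}*\operatorname{lk}\sigma)$, the latter shifted down by $|\sigma|$. By the hypothesis and Lemma 2.2(ii), the second factor can have homology only if $d-|\sigma|=2j$ is even, and then only in degree $j$. The first factor is exact if $j<i$. Hence $H_m(\mathbf B)=0$ for $m<i$.

*Vanishing above degree $i$.* Filter by $|\tau|$ plus the degree in $T(\sigma)$. The induced differential is $\sum\iota_v$. A standard basis tensor of $T(\tau)$ involves a certain set $\rho$ of vertices, and it belongs to $T(\sigma)$ exactly when $\rho\subset\sigma$. For fixed $\tau$, its copies span the simplicial complex of chains indexed by the Boolean interval $\rho\subset\sigma\subset\tau$. This complex is exact unless $\rho=\tau$. If $\rho=\tau$, it has a single term, whose degree is that of the tensor and so is at most $i$. Hence $H_m(\mathbf B)=0$ for $m>i$.

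*The Euler characteristic.* Put
$$\chi_\sigma=\sum_{\tau\in K,\ \tau\supset\sigma}(-1)^{|\tau\setminus\sigma|}2^{-|\tau|},\qquad \kappa=2^{|V|}[F:\mathbf F_2].$$
The two vanishing statements give
$$(-1)^i\dim_DH_i(\mathbf B)=\kappa\sum_{\sigma\in K}\chi_\sigma\prod_{a=0}^{i-1}(d-|\sigma|-2a).\tag{6}$$

Let $f(y)=\sum_{\tau\in K}y^{|\tau|}$. Equation (1) is equivalent to
$$f(y)=\sum_r\gamma_r\,y^r(1+y)^r(1+2y)^{d-2r}.$$
Therefore
$$\sum_{\sigma\in K}\chi_\sigma x^{d-|\sigma|}=x^df\Bigl(\frac{1-x}{2x}\Bigr)=\sum_r\gamma_r\Bigl(\frac{1-x^2}4\Bigr)^r.$$
Apply the operator $x^{-1}\frac{d}{dx}$ to this identity $i$ times and set $x=1$. The left side becomes the sum in (6), and the right side becomes $(-1/2)^i\,i!\,\gamma_i$. Thus
$$\gamma_i=\frac{2^i}{\kappa\,i!}\dim_DH_i(\mathbf B)\ge0.\qquad∎$$

**Proof of Theorem A.** Apply Proposition 5.1 to $K(P)$ and $\Gamma(P)$. Its hypothesis is Theorem 4.1. ∎

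## Appendix: The diagonal argument for an inclusion.

We adapt the proof of [3, Proposition 4.4]. The difference is that the cup-$i$ products are formed in a manifold, while the vanishing theorem is applied in another space.

**Proof of Proposition 2.3.** Put $Z=X_L$ and regard $D$ as a local system of $\mathbf F_2$-vector spaces on $Z$. Let $t$ interchange the factors of $D\otimes D$, and put
$$S=\ker(1+t),\qquad I=\operatorname{im}(1+t)\subset S.$$
The map $x\mapsto x\otimes x$ is additive modulo $I$. By choosing a basis one sees that it induces an isomorphism $D\cong S/I$. So there are exact sequences of local systems
$$0\to S\to D\otimes D\to I\to0,\qquad 0\to I\to S\xrightarrow{\ \varphi\ }D\to0,$$
where $\varphi(x\otimes x)=x$.

*Step 1: $H_j(Z;S)=0$ for $j\ge k$.* This holds for large $j$. Suppose that $j\ge k$ and $H_{j+1}(Z;S)=0$. Since $H_{j+2}(Z;D)=0$ by hypothesis, the second sequence gives $H_{j+1}(Z;I)=0$. Since $j\ge k>0$, Theorem 2.1(c) gives $H_j(Z;D\otimes D)=0$. The first sequence now gives $H_j(Z;S)=0$, and the claim follows by descending induction.

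It therefore suffices to lift the image of each class $z\in H_k(X_{K'};D)$ to $H_k(Z;S)$. We may assume $k\le d$.

*Step 2: Squaring $z$.* Let $K\supset K'$ be the boundary of the given polytope. Form $X_K$ in the cube whose coordinates are indexed by $V$ together with the vertices of $K$. This is a closed PL $d$-manifold. It contains $X_{K'}$ as a subcomplex, with the additional coordinates set equal to $1$. Let $N$ be a regular neighbourhood of $X_{K'}$, and let $g:N\to Z$ be the retraction followed by the inclusion.

Triangulate $N$ and order its vertices. For any local system $M$ on $Z$, cap product with the fundamental cycle modulo $2$, followed by $g$, gives a chain map to singular chains,
$$\Phi:C^j(N,\partial N;g^*M)\longrightarrow C_{d-j}(Z;M).$$
It is natural in $M$. Put $p=d-k$. By Poincaré–Lefschetz duality there is a cocycle $a\in C^p(N,\partial N;g^*D)$ such that $\Phi(a)$ represents the image of $z$.

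Steenrod's cup-$i$ products [14] give cochains
$$c_i=a\smile_ia\in C^{2p-i}\bigl(N,\partial N;g^*(D\otimes D)\bigr),\qquad 0\le i\le p.$$
The cochain $c_0$ is a cocycle, and for $i>0$ the coboundary of $c_i$ is $(1+t)c_{i-1}$. On each $p$-simplex $s$ we have $c_p(s)=a(s)\otimes a(s)$.

Put $e_i=\Phi(c_i)$. This chain has degree $2k-d+i>0$, and
$$\partial e_0=0,\qquad \partial e_i=(1+t)e_{i-1}.$$
Moreover $e_p$ has coefficients in $S$, and $\varphi e_p=\Phi(a)$.

*Step 3: Correction to a cycle.* We construct cycles $u_i$ such that $u_i-e_i$ has coefficients in $I$. Take $u_0=e_0$. Given $u_i$ with $i<p$, Theorem 2.1(c) provides a chain $w$ with $\partial w=u_i$, because $u_i$ has positive degree. Set
$$u_{i+1}=e_{i+1}+(1+t)w.$$
Then $\partial u_{i+1}=(1+t)(e_i+u_i)=0$, since $1+t$ annihilates $I$.

The last cycle $u_p$ has degree $k$, has coefficients in $S$, and satisfies $\varphi u_p=\Phi(a)$. By Step 1 it is a boundary with coefficients in $S$. Hence $\Phi(a)$ is a boundary. ∎

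## References.

[1] G. Avramidi, B. Okun and K. Schreve. Edge subdivisions, the $L^2$-homology of right-angled Coxeter groups, and the Singer conjecture. arXiv:2411.08009.

[2] R. Charney and M. Davis. The Euler characteristic of a nonpositively curved, piecewise Euclidean manifold. *Pacific J. Math.* 171 (1995), 117–137.

[3] S. Choi. Singer vanishing and Gal's conjecture. Preprint, December 2026, arXiv:2612.19833.

[4] S. Choi and H. Park. A new graph invariant arises in toric topology. *J. Math. Soc. Japan* 67 (2015), 699–720.

[5] M. Davis and B. Okun. Vanishing theorems and conjectures for the $\ell^2$-homology of right-angled Coxeter groups. *Geom. Topol.* 5 (2001), 7–74.

[6] P. Etingof, A. Henriques, J. Kamnitzer and E. Rains. The cohomology ring of the real locus of the moduli space of stable curves of genus 0 with marked points. *Ann. of Math.* 171 (2010), 731–777.

[7] Ś. R. Gal. Real root conjecture fails for five- and higher-dimensional spheres. *Discrete Comput. Geom.* 34 (2005), 269–284.

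[8] P. Galashin. $P$-associahedra. *Selecta Math.* 30 (2024). arXiv:2110.07257.

[9] I. Hughes. Division rings of fractions for group rings. *Comm. Pure Appl. Math.* 23 (1970), 181–188.

[10] A. Jaikin-Zapirain. The universality of Hughes-free division rings. *Selecta Math.* 27 (2021).

[11] M. Markl. Simplex, associahedron, and cyclohedron. *Contemp. Math.* 227 (1999), 235–265.

[12] S. Nguyen and A. Sack. Poset associahedra and stack-sorting. arXiv:2310.02512.

[13] A. Postnikov, V. Reiner and L. Williams. Faces of generalized permutohedra. *Doc. Math.* 13 (2008), 207–273.

[14] N. E. Steenrod. Products of cocycles and extensions of mappings. *Ann. of Math.* 48 (1947), 290–320.

[15] V. D. Volodin. Cubical realizations of flag nestohedra and a proof of Gal's conjecture for them. *Russian Math. Surveys* 65 (2010), 188–190.
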